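\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Kbar}{\overline K}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\uu}{\underline u}
\newcommand{\Dst}{D_{\mathrm{st}}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
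\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On recovering the $p$-adic uniformization of an abelian variety from its period lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a $p$-adic field. Iovita, Morrow and Zaharescu uniformize a subgroup $A^{(p)}$ of its points by the quotient of $\Lie(A)\otimes\C_p(1)$ by the lattice of Fontaine periods, and they recover $A^{(p)}$ from these data together with their Galois action.

We show that the action of inertia can be forgotten: the position of the lattice in a $\C_p$-vector space determines it up to isogeny and finite extension, with no hypothesis on $A$. More generally, every de Rham representation is determined on an open subgroup of inertia by the filtration conjugate to its Hodge--Tate filtration. We find the exact condition under which the integral statement holds. It is equivalent to injectivity of the Fontaine integral in dimension at most two, and strictly stronger in every higher dimension. Finally, when the Fontaine integral is injective, we show that one general differential already uniformizes $A^{(p)}(\Qpbar)$, and that its periods up to homothety determine this group.
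\end{abstract}
\maketitle

\section{\bf Introduction}

A complex abelian variety is determined by the position of a lattice in a vector space. A $p$-divisible group over $\cO_{\C_p}$ is also determined by linear algebra, namely by its Tate module and its Hodge--Tate filtration \cite[Theorem B]{SW}. Iovita, Morrow and Zaharescu \cite{IMZ} asked for a classification of this kind for abelian varieties over a $p$-adic field, and they found a uniformization by means of the Fontaine integral. Unlike the data in the other two theorems, theirs include a Galois action. The purpose of this paper is to remove it.

\subsubsection*{The archimedean case}
For $A/\C$, integration gives $A(\C)\cong\Lie(A)/H_1(A,\Z)$. To give the lattice inside $\Lie(A)$ is to give one summand of the Hodge decomposition of $H_1(A,\Z)\otimes\C$. Complex conjugation then supplies the other summand.

\subsubsection*{The $p$-adic case}
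Let $A$ be an abelian variety over a finite extension $F$ of $\Q_p$, and let $A^{(p)}$ be the group of points $P$ with $p^nP\to0$. Fontaine's integral $\varphi_A\colon T_p(A)\to\Lie(A)\otimes_F\C_p(1)$ \cite{Fo1} extends to compatible systems of $p$-power division points, and so gives a map
\[
\iota_A\colon A^{(p)}(\Qpbar)\longrightarrow\bigl(\Lie(A)\otimes_F\C_p(1)\bigr)/\varphi_A(T_p(A)).
\]
Suppose that $F$ is unramified, that $A$ has good reduction, and that inertia fixes no nonzero vector of $T_p(A)$. By \cite[Theorems A and B]{IMZ}, both $\varphi_A$ and $\iota_A$ are then injective, and the image of $\iota_A$ is the set of crystalline elements. Hence $A^{(p)}(\Qpbar)$ can be recovered from the triple
\[
X_A:=\bigl(T_p(A),\ \Lie(A)\otimes\C_p(1),\ \varphi_A\bigr)
\]
with its Galois action. However, the Galois module $T_p(A)$ alone already determines this group \cite[Proposition 1.1]{Fo3}. The analogue of the complex theorem would be that the position of the lattice determines it. Here nothing like complex conjugation is available.

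\subsection{Main contributions}
From now on $X_A$ is only a $\Z_p$-module mapping to a vector space, with no Galois action and no rational structure. We call it the \emph{torus} of $A$. When the Fontaine integrals are injective, a homomorphism $X_A\to X_B$ is a $\C_p$-linear map carrying one lattice into the other (Definition \ref{def:torus}).

Let $K$ be a complete discretely valued extension of $\Q_p$ with algebraically closed residue field, and let $C$ be the completion of $\Kbar$. The main example is the completion of $F^{\rm ur}$, for which $C=\C_p$ and $G_K$ is the inertia group of $F$. A property holds \emph{locally} if it holds on an open subgroup of $G_K$. For a Hodge--Tate representation $V$, write $V_C=\bigoplus V_C^i$, where $V_C^i$ is a sum of copies of $C(i)$. The \emph{conjugate filtration} is $\cC_n=\bigoplus_{i\le n}V_C^i$. For $V=V_p(A)$ it carries the same information as $\varphi_A$.

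\begin{thmx}\label{thm:A}
Let $\rho_1,\rho_2$ be de Rham representations of $G_K$ on a $\Q_p$-vector space $V$ which define the same conjugate filtration on $V_C$. Then there is a unipotent $u\in\GL(V)$, preserving this filtration, such that $\rho_2=u\rho_1u^{-1}$ locally. If $\rho_1,\rho_2$ are semistable, the equality holds on all of $G_K$. If they take values in an algebraic subgroup $\mathbf G\subset\GL(V)$, one can take $u\in\mathbf G(\Q_p)$.
\end{thmx}

Thus the conjugate filtration determines, up to isomorphism and finite extension, the Frobenius, the monodromy operator and the Hodge filtration. The theorem is false for the Hodge--Tate filtration, and false for representations that are merely Hodge--Tate (Section \ref{sec:Gm}).

As an application we obtain a uniformization theorem in which the abelian variety moves along with the point. Recall that every abelian variety becomes semistable over a finite extension.

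\begin{thmx}\label{thm:B}
Let $A,B$ be abelian varieties over $K$ with semistable reduction. Let $m\ge0$, and let $P_1,\dots,P_m\in A(K)$ and $Q_1,\dots,Q_m\in B(K)$. The following are equivalent.
\begin{enumerate}
\item There is a quasi-isogeny $f\colon X_A\to X_B$ carrying each $\iota_A(P_i)$ to $\iota_B(Q_i)$ modulo torsion.
\item There is a $G_K$-equivariant isomorphism $h\colon V_p(A)\to V_p(B)$ carrying the Kummer class of each $P_i$ to that of $Q_i$.
\end{enumerate}
If $f$ respects given polarizations or endomorphisms, then $h$ can be chosen to respect them. If $f$ is equivariant, one can take $h=f$.
\end{thmx}

For $A=B$ and $f=\mathrm{id}$, this says that $\iota_A(P)$ determines the Kummer class of $P$, which is the fact behind the injectivity in \cite{IMZ}.

One would like the same statement with isomorphisms in place of isogenies. This is false in general, and we determine when it is true. Let $W_A=\ker(\varphi_A\otimes1_C)$. We call $X_A$ \emph{rigid} if $\End(X_A)\otimes_{\Z_p}C$ acts faithfully on $W_A\oplus(\Lie(A)\otimes C(1))$. This is a condition of linear algebra.

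\begin{thmx}\label{thm:C}
Let $A$ be an abelian variety of dimension $g$ over $\Kbar$.
\begin{enumerate}
\item If $X_A$ is rigid, then every isomorphism $X_A\to X_B$, for $B$ an abelian variety over $\Kbar$, is locally equivariant and maps $\iota_A(A^{(p)}(\Kbar))$ onto $\iota_B(B^{(p)}(\Kbar))$.
\item If $X_A$ is not rigid, then there are infinitely many abelian varieties $B$ over $\Kbar$ with $X_B\cong X_A$, no two of which have locally isomorphic Tate modules.
\item If $X_A$ is rigid, then $\varphi_A$ is injective. The converse holds for $g\le2$ and fails for every $g\ge3$. In any dimension, $X_A$ is rigid if $A$ is supersingular or totally degenerate, or if $V_p(A)$ is irreducible.
\end{enumerate}
\end{thmx}

In the cases of rigidity listed in (3) we prove more: $\Hom(X_A,X_B)$ is exactly the module of locally equivariant maps $T_p(A)\to T_p(B)$ when both $A$ and $B$ are of these types.

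Our last result returns to $\Qpbar$, where Frobenius has to be recovered as well. For a differential $\omega$ on $A$, let $\Lambda_\omega\subset\C_p(1)$ be its group of Fontaine periods.

\begin{thmx}\label{thm:D}
Let $A,B$ be abelian varieties over $\Qpbar$, and suppose that $\varphi_A$ is injective.
\begin{enumerate}
\item Suppose that $\End(X_A)=\Z_p$, or that $A$ is supersingular, or that $A$ is an elliptic curve. Then every isomorphism $X_A\to X_B$ commutes with an open subgroup of $G_{\Q_p}$ and maps $\iota_A(A^{(p)}(\Qpbar))$ onto $\iota_B(B^{(p)}(\Qpbar))$.
\item With no further hypothesis, the following holds for all $\omega$ in a $p$-adically open and dense subset of $H^0(A,\Omega^1)$ depending only on $A$.
\begin{enumerate}
\item The integral of $\omega$ vanishes exactly on the periodic paths. It embeds $A^{(p)}(\Qpbar)$ in $\C_p(1)/\Lambda_\omega$, with image the crystalline elements.
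\item Let $\eta\in H^0(B,\Omega^1)$ have integral injective on $T_p(B)$, and suppose $c\Lambda_\omega=\Lambda_\eta$ with $c\in\C_p$. Then $c\in\Qpbar$, and multiplication by $c$ identifies the images of $A^{(p)}(\Qpbar)$ and $B^{(p)}(\Qpbar)$.
\end{enumerate}
\end{enumerate}
\end{thmx}

Part (2) applies to every abelian variety treated in \cite{IMZ}. It replaces $g$ integrals by one, and the triple with its Galois action by a homothety class of lattices in $\C_p$. The price is the choice of $\omega$.

\begin{remark}
Some hypothesis is needed in Theorem \ref{thm:D}(1), even up to isogeny (Remark \ref{rem:Frobenius}). Note also that none of these data can determine $A$ itself, since they do not change under isogenies of degree prime to $p$.
\end{remark}

\subsection{Related results}
Howe, Morrow and Wear \cite{HMW} extended the uniformization of \cite{IMZ} to $p$-divisible groups and formal semi-abelian schemes over any $p$-adic field. We take from them the word ``conjugate'' and the use of the $1$-motive of a point. Nguyen-Dang \cite{ND} treated semistable reduction, and Nguyen-Dang, Shen and Zhao \cite{NSZ} treated all abeloid varieties and dualizable $p$-divisible rigid analytic groups. The uniformization theorems of these papers fix the group and use the Galois action on the target. They do not compare the bare tori of two different groups.

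The closest antecedent of Theorem \ref{thm:A} is Sen's theorem \cite{Sen}. It implies that a linear map respecting the whole Hodge--Tate decomposition, that is, both filtrations, is locally equivariant. We show that for de Rham representations one of the two filtrations suffices. The interplay between the Galois action and the Hodge--Tate filtration is also used in \cite{Ho}. The idea of playing weight zero against crystallinity comes from the proof, by Lam and Petrov, that $\ker\varphi_A$ is the module of inertia invariants \cite[Appendix A]{IMZ}. The balancing condition in Section \ref{sec:torelli} is the usual semistability of filtered vector spaces \cite{FW}.

\subsection{Organization of paper}
Section \ref{sec:tori} sets up tori and Fontaine integration. Section \ref{sec:Gm} treats the multiplicative group, which explains the shape of Theorem \ref{thm:A}. In Section \ref{sec:deRham} we prove that theorem and apply it to $p$-divisible groups. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:torelli}, and Theorem \ref{thm:D} in Section \ref{sec:Qpbar}.

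\subsection{Conventions}
\subsubsection*{Fields}
The prime $p$ is arbitrary, $k$ is the residue field of $K$, and $\chi$ is the cyclotomic character, which has weight $1$. For $L$ finite over $K$ or over $\Q_p$, Tate \cite{Ta1} proved
\begin{equation}\label{eq:Tate}
C^{G_L}=L,\qquad H^0(G_L,C(n))=H^1(G_L,C(n))=0\quad(n\ne0).
\end{equation}

\subsubsection*{Representations}
Semistable representations are closed under subquotients, tensor products and duals. On them $\Dst$ is exact and fully faithful, with values in weakly admissible filtered $(\phi,N)$-modules \cite{Fo2}. We use the covariant functor, so $\Dst(\Q_p(1))$ has slope $-1$ and Hodge jump $-1$. De Rham representations are potentially semistable \cite{Be}.

\subsubsection*{Abelian varieties}
All abelian varieties are nonzero. If $A$ has semistable reduction, then $V_p(A)$ is semistable and $N$ is given by the monodromy pairing \cite{CI}. We call $A$ \emph{supersingular} if it has potentially good supersingular reduction. Equivalently, all slopes of $\Dst(V_p(A))$ over a finite extension are $-1/2$. We call $A$ \emph{totally degenerate} if it has potentially toric reduction.

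\section{\bf Fontaine integration and period tori}\label{sec:tori}

\subsection{The conjugate filtration}
Let $V,V'$ be $\Q_p$-vector spaces with increasing filtrations $\cC$ on $V_C$ and $V'_C$. We write $\Hom_\cC(V,V')$ for the $\Q_p$-linear maps whose extension to $C$ preserves the filtrations. There is a natural map
\begin{equation}\label{eq:gr}
\gr\colon\Hom_\cC(V,V')\otimes_{\Q_p}C\longrightarrow\Hom_C(\gr V_C,\gr V'_C).
\end{equation}

\begin{lemma}\label{lem:hom}
Let $V,V'$ be Hodge--Tate representations with their conjugate filtrations. Then $\Hom_\cC(V,V')$ is a subrepresentation of $\Hom(V,V')$ with weights $\le0$. Its weights are all $0$ if and only if \eqref{eq:gr} is injective.
\end{lemma}

\begin{proof}
The filtered $C$-linear maps $V_C\to V'_C$ form the space $\bigoplus_{j\le i}\Hom_C(V_C^i,V_C'^{\,j})$, which is the part of $\Hom(V,V')_C$ of weight $\le0$. Its intersection with $\Hom(V,V')$ is therefore a subrepresentation with weights $\le0$. Passing to graded pieces is projection to weight $0$. So the kernel of \eqref{eq:gr} is the part of negative weight.
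\end{proof}

\subsection{Tori}
\begin{definition}\label{def:torus}
A \emph{torus} is a triple $X=(\Lambda,\ft,\varphi)$, where $\Lambda$ is a finite free $\Z_p$-module, $\ft$ is a $C$-vector space, and $\varphi\colon\Lambda\to\ft$ is a $\Z_p$-linear map whose image spans $\ft$. Its \emph{rank} is that of $\Lambda$ and its \emph{dimension} is that of $\ft$. We put
\[
V=\Lambda\otimes\Q_p,\qquad W=\ker(V_C\to\ft),\qquad X(C)=\ft/\varphi(\Lambda).
\]
A \emph{homomorphism} $X\to X'$ is a $\Z_p$-linear map $\Lambda\to\Lambda'$ carrying $W$ into $W'$. A \emph{quasi-isogeny} is a $\Q_p$-linear isomorphism $V\to V'$ carrying $W$ onto $W'$.
\end{definition}

Both kinds of map induce $C$-linear maps $\ft\to\ft'$. In particular a quasi-isogeny acts on $X(C)/\text{torsion}=\ft/\varphi(V)$. We filter $V_C$ by $\cC_{-1}=0$, $\cC_0=W$, $\cC_1=V_C$. Then $\gr V_C=W\oplus\ft$ and $\Hom(X,X')\otimes\Q_p=\Hom_\cC(V,V')$.

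\begin{definition}
The torus $X$ is \emph{rigid} if \eqref{eq:gr} is injective for $V'=V$.
\end{definition}

An element of the kernel kills $W$ and has image in $W$, so the kernel is an ideal of square zero. Hence $X$ is rigid whenever the algebra $\End_\cC(V)$ is semisimple.

A stable lattice in a Hodge--Tate representation with weights in $\{0,1\}$ defines a torus with $W=V_C^0$. This gives a torus $X_H$ for a $p$-divisible group $H$ over $\cO_K$ \cite{Ta1}. For an abelian variety it gives $X_A$, because $\varphi_A\otimes1_C$ is an equivariant surjection onto $\Lie(A)\otimes C(1)$ with kernel the part of weight $0$ \cite{Fo1}. By \eqref{eq:Tate}, $W_A$ is Lagrangian for the Weil pairing of any polarization.

\subsection{Integration along paths}
Let $A$ be an abelian variety over $L$, where $L$ is finite over $K$ or over $\Q_p$. As in \cite{IMZ}, a \emph{path} is a sequence $\uu=(u_n)_{n\ge0}$ in $A(\overline L)$ with $pu_{n+1}=u_n$, and it is \emph{periodic} if it is a periodic sequence. Enlarge $L$ so that $P=u_0$ lies in $A(L)$. The cocycle $\sigma\mapsto\sigma\uu-\uu\in T_p(A)$ represents the Kummer class of $P$. By \eqref{eq:Tate}, there is a unique $\varphi_A(\uu)\in\Lie(A)\otimes C(1)$ with
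\begin{equation}\label{eq:path}
(\sigma-1)\varphi_A(\uu)=\varphi_A(\sigma\uu-\uu)\qquad(\sigma\in G_L).
\end{equation}
It does not change if $L$ is enlarged or if $G_L$ is replaced by its inertia group. The integral of \cite{IMZ} is additive and equivariant, so it satisfies \eqref{eq:path} and agrees with this one. We let $\iota_A(P)$ be the class of $\varphi_A(\uu)$ in $X_A(C)$.

We shall use the following known fact; see \cite[Proposition 1.1]{Fo3} for $L$ finite over $\Q_p$, and \cite[Th\'eor\`eme 0.1]{Fa} and \cite[\S1.4]{NSZ} in general.

\begin{theorem}[Fontaine, Fargues]\label{thm:FF}
Let $A,B$ be abelian varieties over $L$. Every $G_L$-equivariant isomorphism $f\colon T_p(A)\to T_p(B)$ is induced by a $G_L$-equivariant isomorphism $A^{(p)}(\overline L)\to B^{(p)}(\overline L)$.
\end{theorem}

The latter isomorphism carries paths to paths. So, by \eqref{eq:path}, $f$ maps $\iota_A(A^{(p)}(\overline L))$ onto $\iota_B(B^{(p)}(\overline L))$.

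\section{\bf The case of the multiplicative group}\label{sec:Gm}

In this section $K$ is the completion of $\Q_p^{\rm ur}$. Let $q\in\Kbar^\times$, let $\kappa_q\colon G_{K(q)}\to\Z_p$ be a Kummer cocycle of $q$, and let $T_q=\Z_pe_1\oplus\Z_pe_2$ with
\[
\sigma e_1=\chi(\sigma)e_1,\qquad\sigma e_2=e_2+\kappa_q(\sigma)e_1.
\]
This is the Tate module of a Tate curve if $|q|<1$, and of an ordinary elliptic curve with Serre--Tate parameter $q$ if $|q-1|<1$. Let $\tau_q=\varphi(e_2)/\varphi(e_1)\in C$, so that $W=C(e_2-\tau_qe_1)$. Equivariance of $\varphi$ gives
\[
\kappa_q(\sigma)=\chi(\sigma)\sigma(\tau_q)-\tau_q .
\]
So the single number $\tau_q$ determines the Galois action. This example also shows that three features of Theorem \ref{thm:A} are necessary.

\begin{enumerate}
\item \emph{The choice of filtration.} The Hodge--Tate filtration is the line $Ce_1$ for every $q$, so it does not determine the representation.
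\item \emph{The element $u$.} If $q$ is a root of unity of order $p^n$, then $v_p(\tau_q)=-n$ for $n\ge1$, and $\tau_q\in\Q_p$. The line $W$ is rational, so all these tori are isomorphic. But the lattices $T_q$ for different $n$ are not locally isomorphic: the sum of $\Z_pe_1$ and the invariant vectors has index $p^n$.
\item \emph{The de Rham hypothesis.} The space $H^1(G_{\Q_p},\Q_p(-1))$ has dimension one, and it restricts injectively to every open subgroup of $G_K$. So there is an extension $0\to\Q_p\to V\to\Q_p(1)\to0$ which is not locally split. It is Hodge--Tate by \eqref{eq:Tate}, and it has the same conjugate filtration as the split extension.
\end{enumerate}

\section{\bf The result on de Rham representations}\label{sec:deRham}

We prove the following more precise form of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $\rho_1,\rho_2$ be semistable representations of $G_K$ on $V$ with the same conjugate filtration. Let $R$ be the Jacobson radical of $E=\End_\cC(V)$. Let $\mathbf U\subset\GL(V)$ be the Zariski closure of the group generated by the elements $\rho_2(\sigma)\rho_1(\sigma)^{-1}$ for $\sigma\in G_K$. Then $\mathbf U(\Q_p)\subset1+R$, and $\rho_2=u\rho_1u^{-1}$ for some $u\in\mathbf U(\Q_p)$.
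\end{theorem}

Theorem \ref{thm:A} follows by passing to a finite extension over which both representations are semistable. Indeed $R$ is nilpotent, and $\mathbf U\subset\mathbf G$.

\subsection{Representations with nonpositive weights}
The next lemma is a standard consequence of weak admissibility. It is here that we need $k$ to be algebraically closed.

\begin{lemma}\label{lem:exact}
\leavevmode
\begin{enumerate}
\item The functor $U\mapsto U^{G_K}$ is exact on semistable representations with weights $\le0$.
\item A semistable representation whose weights are all $0$ is trivial.
\item A locally equivariant map between semistable representations is $G_K$-equivariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be semistable with weights $\le0$, and let $D=\Dst(U)$. Then $\mathrm{Fil}^0D_K=D_K$. Since $N\phi=p\phi N$, the operator $N$ lowers slopes by one. So the part $D'\subset D$ of negative slope is stable under $\phi$ and $N$. Weak admissibility gives $0\le t_H(D')\le t_N(D')$, whence $D'=0$. Therefore $N$ kills the part of slope $0$, and
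\[
U^{G_K}=D^{\phi=1,N=0}\cap\mathrm{Fil}^0D_K=D^{\phi=1}.
\]
Isocrystals over $k$ form a semisimple category by the Dieudonn\'e--Manin theorem, so this functor is exact. This proves (1).

If all weights are $0$, then $t_N(D)=t_H(D)=0$, so all slopes are $0$ and $\dim_{\Q_p}D^{\phi=1}=\dim U$. This proves (2). The locally equivariant maps $V\to V'$ form a subrepresentation of $\Hom(V,V')$ with finite image, hence with weights $0$. So (3) follows from (2).
\end{proof}

\begin{proposition}\label{prop:radical}
Let $V$ be semistable, and let $R$ be the radical of $E=\End_\cC(V)$. Then $E=E^{G_K}+R$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hom}, $E$ is a semistable representation with weights $\le0$. The group $G_K$ acts on it by algebra automorphisms. So it preserves $R$, and it preserves the form on $E/R$ sending $(x,y)$ to the trace of left multiplication by $xy$. This form is nondegenerate, because $E/R$ is a semisimple algebra in characteristic $0$. Hence the representation $E/R$ is self-dual. Its weights are $\le0$ and symmetric about $0$, so they all vanish. By Lemma \ref{lem:exact}(2) the action on $E/R$ is trivial, and by Lemma \ref{lem:exact}(1) the map $E^{G_K}\to E/R$ is onto.
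\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
\emph{Step 1: an intertwiner in $1+R$.}
Apply Proposition \ref{prop:radical} to $(V,\rho_1)\oplus(V,\rho_2)$. The two summands have the same filtration, so the algebra of filtered endomorphisms is $M_2(E)$, with radical $M_2(R)$. Consider the matrix whose only nonzero entry is the identity map from the first summand to the second. It is congruent modulo $M_2(R)$ to an invariant matrix. The corresponding entry of that matrix lies in
\[
\Sigma:=\{u\in1+R\ :\ \rho_2=u\rho_1u^{-1}\}.
\]
So $\Sigma$ is not empty.

Let $G_K$ act on $E$ by ${}^\sigma x=\rho_1(\sigma)x\rho_1(\sigma)^{-1}$. Then $\Sigma$ is stable under right multiplication by the group $1+R^{G_K}$. Put $c_\sigma=\rho_2(\sigma)\rho_1(\sigma)^{-1}$. For $u\in\Sigma$ we have $c_\sigma=u\cdot{}^\sigma u^{-1}\in1+R$. As $1+R$ is Zariski closed, the group $U:=\mathbf U(\Q_p)$ lies in $1+R$. It is stable under $G_K$, since ${}^\sigma c_\tau=c_\sigma^{-1}c_{\sigma\tau}$.

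\smallskip
\emph{Step 2: moving the intertwiner into $U$.}
For $i\ge1$ let
\[
U_i=\{x\in R^i:1+x\in U\}+R^{i+1}.
\]
This is a $G_K$-stable subgroup of $R^i$, since $(1+x)(1+y)\equiv1+x+y$ modulo $R^{i+1}$. It is a $\Q_p$-subspace, since $\mathbf U$ is a unipotent algebraic group and so $U$ contains $(1+x)^\lambda\equiv1+\lambda x$ for all $\lambda\in\Q_p$.

We show by induction that $\Sigma$ meets $U\cdot(1+R^i)$ for every $i\ge1$. The case $i=1$ is Step 1. Let $u=a(1+r)\in\Sigma$ with $a\in U$ and $r\in R^i$. Then
\[
(1+r)\cdot{}^\sigma(1+r)^{-1}=a^{-1}c_\sigma\,{}^\sigma a\in U,
\]
so $r-{}^\sigma r\in U_i$. In other words, the class of $r$ in $R^i/U_i$ is invariant. By Lemma \ref{lem:exact}(1) it lifts to some $r_0\in(R^i)^{G_K}$. Thus $r\equiv r_0+x$ modulo $R^{i+1}$, with $x\in R^i$ and $1+x\in U$. The element $u(1+r_0)^{-1}$ lies in $\Sigma$ and in $a(1+x)(1+R^{i+1})$. This completes the induction. Since $R^i=0$ for large $i$, the set $\Sigma$ meets $U$. \qed

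\subsection{A first application}
Call a torus \emph{crystalline over $L$} if $V$ admits a crystalline action of $G_L$ with weights in $\{0,1\}$ and $V_C^0=W$. The action is not part of the data. A \emph{Riemann form} on a torus is a nondegenerate alternating form $V\times V\to\Q_p$ for which $W=W^\perp$. We impose neither positivity nor compatibility with a Galois action.

\begin{corollary}\label{cor:class}
\leavevmode
\begin{enumerate}
\item The rule $H\mapsto X_H$ is a bijection from isogeny classes of $p$-divisible groups over $\cO_K$ to quasi-isogeny classes of tori that are crystalline over $K$.
\item A torus is that of an abelian variety with good reduction over a finite extension of $K$ if and only if it is crystalline over some finite extension and has a Riemann form.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem 4]{Ta1} and \cite[Corollary 2.2.6]{Ki}, $V_p$ is an equivalence from $p$-divisible groups over $\cO_K$ up to isogeny to crystalline representations with weights in $\{0,1\}$. So (1) follows from Theorem \ref{thm:main}.

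In (2) the conditions are clearly necessary. Conversely, after enlarging $K$ the lattice is Galois stable, so the torus is $X_H$ for some $H$. Let $\psi$ be a Riemann form, viewed with values in $\Q_p(1)$ by choosing a generator. The weight $0$ part of $\Hom(V,\Q_p(1))_C$ is the annihilator of $W$. So $\psi\colon V\to\Hom(V,\Q_p(1))$ matches the conjugate filtrations. By Theorem \ref{thm:main}, the form $\psi((1+r)x,y)$ is equivariant for some $r\in R$. The adjoint involution $e\mapsto e^*$ of $\psi$ preserves $E$, because $W=W^\perp$, and so it preserves $R$. The alternating part of our equivariant form is
\[
\psi\bigl((1+\tfrac12(r+r^*))x,y\bigr),
\]
which is therefore nondegenerate. By Tate's theorem, a multiple of it is a quasi-polarization $\lambda$ of $H$.

The rest is a standard lifting argument (compare \cite{Vo}). The Newton polygon of $H_k$ is symmetric, so it is that of an abelian variety $A_0/k$ \cite{Ta2}. Quasi-polarized $p$-divisible groups over $k$ with equal Newton polygons are isogenous \cite[\S3]{Oo}. After changing $A_0$ by an isogeny, we may thus assume that $A_0[p^\infty]=H_k$ and that some $p^n\lambda_k$ comes from a polarization of $A_0$. By the Serre--Tate theorem \cite[Theorem 1.2.1]{Ka}, $A_0$ lifts to a polarized formal abelian scheme with $p$-divisible group $H$. Being polarized, it is algebraizable.
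\end{proof}

\section{\bf A Torelli theorem for the Fontaine integral}\label{sec:torelli}

\subsection{The proof of Theorem \ref{thm:B}}
Choose paths $\uu_i$ over $P_i$. Let $V_{A,P}=V_p(A)\oplus\bigoplus_i\Q_pe_i$, with action
\[
\sigma e_i=e_i+(\sigma\uu_i-\uu_i).
\]
This representation is semistable. To see this, let $G/\cO_K$ be the Raynaud extension of $A$. The group $G(\cO_K)$ has finite index in $A(K)$, so it contains the points $nP_i$ for some $n\ge1$. The resulting $1$-motive $[\Z^m\to G]$ has a $p$-divisible group over $\cO_K$ \cite[\S3]{HMW}, so its rational Tate module $V'$ is crystalline. Now $V_{A,P}$ is isomorphic to the pushout of $V'$ along $V_p(G)\to V_p(A)$, which is a quotient of $V'\oplus V_p(A)$.

Extend $\varphi_A$ to $V_{A,P}$ by $e_i\mapsto\varphi_A(\uu_i)$. This extension is equivariant by \eqref{eq:path}. The weights of $V_{A,P}$ are $0$ and $1$, and the latter has multiplicity $\dim A$. So the kernel of $\varphi_A\otimes1_C$ on $(V_{A,P})_C$ is the part of weight $0$. Define $V_{B,Q}$ in the same way, using paths $\uu'_i$ and vectors $e'_i$.

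Assume (1). Then $f\varphi_A(\uu_i)=\varphi_B(\uu_i')+\varphi_B(v_i)$ for some $v_i\in V_p(B)$. Extend $f$ to $\tilde f\colon V_{A,P}\to V_{B,Q}$ by $e_i\mapsto e'_i+v_i$. This isomorphism is compatible with the extended integrals, so it matches the conjugate filtrations. Let $\rho_1$ be the action on $V_{A,P}$, and let $\rho_2$ be the action transported from $V_{B,Q}$ by $\tilde f$. Theorem \ref{thm:main} gives $u\in\mathbf U(\Q_p)$ such that $\tilde fu$ is equivariant. Both $\rho_1$ and $\rho_2$ preserve $V_p(A)$ and act trivially on the quotient $\Q_p^m$, so the same holds for $u$. Hence $\tilde fu$ is an isomorphism of extensions of $\Q_p^m$, and its restriction $h$ to $V_p(A)$ satisfies (2).

If $f$ respects the Weil pairings of two polarizations, then $\rho_1$ and $\rho_2$ act on $V_p(A)$ by similitudes with the same multiplier $\chi$. So $\mathbf U$ acts by isometries. If $f$ intertwines an endomorphism of $A$ with one of $B$, then $\mathbf U$ commutes with it on $V_p(A)$. If $f$ is equivariant, then $\mathbf U$ acts trivially on $V_p(A)$. This proves the final assertions.

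Assume (2). Being equivariant, $h$ is a quasi-isogeny of tori. There are $v_i\in V_p(B)$ with $h(\sigma\uu_i-\uu_i)=\sigma\uu'_i-\uu'_i+(\sigma-1)v_i$. The uniqueness in \eqref{eq:path} gives $h\varphi_A(\uu_i)=\varphi_B(\uu'_i)+\varphi_B(v_i)$, which is (1). \qed

\subsection{The integral statement}
By Lemmas \ref{lem:hom} and \ref{lem:exact}(2), for $A/K$ semistable we have
\begin{equation}\label{eq:rigid}
X_A\text{ is rigid}\iff G_K\text{ acts trivially on }\End(X_A).
\end{equation}

\begin{lemma}\label{lem:infinite}
Let $(V,\rho)$ be semistable, let $T\subset V$ be a lattice, and let $r\in\End(V)$ be nilpotent and not equivariant. Then the lattices $\exp(\lambda r)T$, for $\lambda\in\Q_p$, fall into infinitely many local isomorphism classes.
\end{lemma}

\begin{proof}
Choose $\sigma\in G_K$ with $\rho(\sigma)r\ne r\rho(\sigma)$. By Lemma \ref{lem:exact}(3), a local isomorphism between two lattices in $V$ commutes with $\rho(\sigma)$. So the operator norm of $\rho(\sigma)$ with respect to a lattice depends only on the local isomorphism class of that lattice. For $\exp(\lambda r)T$, it is the norm of $\exp(-\lambda r)\rho(\sigma)\exp(\lambda r)$ with respect to $T$. This matrix is a polynomial in $\lambda$ with nonzero linear term, so its norm is unbounded.
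\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1) and (2)]
Enlarge $K$ so that the given abelian varieties are defined and semistable over $K$.

(1) Let $f\colon X_A\to X_B$ be an isomorphism. By Theorem \ref{thm:main}, $fu$ is equivariant for some unit $u$ of $E=\End_\cC(V_p(A))$. By \eqref{eq:rigid} $u$ is equivariant, and hence so is $f$. The statement about points follows from Theorem \ref{thm:FF}.

(2) By \eqref{eq:rigid} and Proposition \ref{prop:radical}, some $r\in R$ is not equivariant. Each lattice $\exp(\lambda r)T_p(A)$ is the Tate module of an abelian variety $B_\lambda$ over $\Kbar$ isogenous to $A$. The element $\exp(\lambda r)\in E^\times$ is an isomorphism $X_A\to X_{B_\lambda}$. Now apply Lemma \ref{lem:infinite}.
\end{proof}

\subsection{Balanced tori}
A discrete subgroup of rank $n$ in $\C^g$ spans a complex subspace of dimension at least $n/2$. The $p$-adic analogue of this inequality is not automatic, and it implies rigidity.

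\begin{definition}
Let $X$ be a torus whose rank is twice its dimension. For a subspace $S\subset V$, let $d(S)$ be the dimension of the $C$-span $\ft_S$ of $\varphi(S)$. We call $X$ \emph{balanced} if $d(S)\ge\frac12\dim S$ for all $S$. We call $S$ \emph{tight} if equality holds.
\end{definition}

\begin{proposition}\label{prop:balanced}
If $X$ and $X'$ are balanced, then \eqref{eq:gr} is injective. In particular, balanced tori are rigid. If $A,B$ are semistable over $K$ with balanced tori, then
\[
\Hom(X_A,X_B)=\Hom_{G_K}(T_p(A),T_p(B)).
\]
\end{proposition}

\begin{proof}
We use induction on $\dim V+\dim V'$. Suppose that $S\subset V$ is tight, nonzero and proper. Then $(S,\ft_S)$ and $(V/S,\ft/\ft_S)$ are balanced. By the snake lemma, the sequence $0\to\gr S_C\to\gr V_C\to\gr(V/S)_C\to0$ is exact, and so is
\[
0\to\Hom_\cC(V/S,V')\to\Hom_\cC(V,V')\to\Hom_\cC(S,V').
\]
Let $z$ lie in the kernel of \eqref{eq:gr}. Its restriction to $S$ vanishes by induction, so $z$ comes from $\Hom_\cC(V/S,V')\otimes C$. It acts as zero on $\gr(V/S)_C$, so $z=0$ by induction. The argument is symmetric if $V'$ has a nonzero proper tight subspace.

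Suppose now that neither has one. Let $f\in\Hom_\cC(V,V')$ have kernel $S$ and image $I$. It induces a surjection $\ft/\ft_S\to\ft'_I$, so
\[
\tfrac12\dim V=\dim\ft\ge d(S)+d(I)\ge\tfrac12\dim S+\tfrac12\dim I=\tfrac12\dim V.
\]
Hence $S$ and $I$ are tight. If $f\ne0$, it is therefore bijective, and it is a quasi-isogeny because $\dim W=\dim W'$. So either $\Hom_\cC(V,V')=0$, or we may take $X=X'$ with $\End_\cC(V)$ a division algebra. In the second case $X$ is rigid, as that algebra is semisimple. This proves the injectivity.

The last assertion follows from Lemmas \ref{lem:hom} and \ref{lem:exact}(2).
\end{proof}

\begin{example}\label{ex:CM}
We construct a threefold whose Fontaine integral is injective and whose torus is not rigid. Let $J$ be a cyclic cubic field in which $p$ is inert. Let $M=J(\sqrt{-n})$, where $n>0$ and $p$ splits in $\Q(\sqrt{-n})$. There are two primes $\mathfrak p_1,\mathfrak p_2$ of $M$ over $p$. They are exchanged by complex conjugation, and both have completion $\Q_{p^3}$. Choose a CM type with one embedding over $\mathfrak p_1$ and two over $\mathfrak p_2$. Let $A/\Qpbar$ have complex multiplication by $\cO_M$ of this type.

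Then $T_p(A)=T_1\oplus T_2$ with $T_i\cong\Z_{p^3}$. Put $V_i=T_i\otimes\Q_p$. Each $(V_i)_C$ is a sum of three eigenlines for $\Q_{p^3}$. We have $W_A=W_1\oplus W_2$, where $W_1$ is a sum of two eigenlines and $W_2$ is one eigenline. The kernel of $\varphi_A$ is a module over $\Z_{p^3}\times\Z_{p^3}$ which is saturated and contains neither $T_i$. So $\varphi_A$ is injective.

Let $\psi$ be the Weil pairing of a polarization whose Rosati involution induces complex conjugation on $M$, and trivialize $\Z_p(1)$. The spaces $V_1,V_2$ are isotropic and dual to each other, and $W_1$ is the annihilator of $W_2$. Identify $V_2$ with $\Q_{p^3}$, let $\theta$ generate its Galois group, and put
\[
b(x,y)=\Tr\bigl(x\,\theta(y)+\theta(x)\,y\bigr)\qquad(x,y\in V_2).
\]
This symmetric form is nondegenerate, since $\theta+\theta^{-1}$ has eigenvalues $2,-1,-1$. It vanishes on $W_2\times W_2$, since $e\,\theta(e)=0$ for each primitive idempotent $e$ of $\Q_{p^3}\otimes C$.

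Define $r\in\End(V_p(A))$ by $r(V_1)=0$, $r(V_2)\subset V_1$ and $\psi(rx,y)=b(x,y)$ for $x,y\in V_2$. Then $r(W_2)\subset W_1$, so $r\in\End_\cC(V_p(A))$. But $r$ maps $V_2$, of weights $0,1,1$, bijectively onto $V_1$, of weights $0,0,1$. So $r$ is not locally equivariant, and $X_A$ is not rigid by \eqref{eq:rigid}.

Since $b$ is symmetric, the maps $\exp(\lambda r)$ preserve $\psi$. By Lemma \ref{lem:infinite}, the integral statement fails for $A$ even if the polarization is remembered.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
Let $\psi$ be the Weil pairing of a polarization, with $\Z_p(1)$ trivialized. If $0\ne v\in\ker\varphi_A$, then $x\mapsto\psi(x,v)v$ is a nonzero endomorphism of $T_p(A)$ which kills $W_A$ and has image in $W_A$. So $X_A$ is not rigid.

Suppose that $\varphi_A$ is injective and $g\le2$. Then $d(S)\ge1$ for $S\ne0$. So the balancing inequality can fail only if $g=2$, $\dim S=3$ and $d(S)=1$. In that case $W_A\subset S_C$, and so $0\ne S^\perp\subset W_A^\perp=W_A$, contrary to injectivity. Thus $X_A$ is balanced, hence rigid. For $g\ge3$, the product of Example \ref{ex:CM} with $g-3$ supersingular elliptic curves has injective Fontaine integral and is not rigid.

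It remains to show that $X_A$ is balanced in the three listed cases. The function $\delta(S)=\frac12\dim S-d(S)$ satisfies
\[
\delta(S+S')+\delta(S\cap S')\ge\delta(S)+\delta(S').
\]
So there is a largest subspace $S$ on which $\delta$ is maximal. Since $\delta$ is Galois invariant, $S$ is a subrepresentation. We must show that $\delta(S)\le0$. This is clear if $V_p(A)$ is irreducible.

Otherwise, pass to a field of semistable reduction. The number $d(S)$ is the multiplicity of the weight $1$ in $S$, so $d(S)=-t_N(\Dst(S))$. If $A$ is supersingular, this equals $\frac12\dim S$. If $A$ is totally degenerate, the slopes are $0$ and $-1$. As the monodromy pairing is nondegenerate, $N$ embeds the slope $0$ part of $\Dst(S)$ in the slope $-1$ part. Hence $d(S)\ge\frac12\dim S$.
\end{proof}

\section{\bf A $p$-adic uniformization result over $\Qpbar$}\label{sec:Qpbar}

In this section $C=\C_p$, and $F$ denotes a finite extension of $\Q_p$ over which all the data are defined and the abelian varieties are semistable. We enlarge $F$ freely. The previous results apply to its inertia group.

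\subsection{Recovering Frobenius}
\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
Let $f\colon X_A\to X_B$ be an isomorphism and let $g=\dim A$. The group $G_F$ acts on $U=\Hom_\cC(V_p(A),V_p(B))$. By Theorem \ref{thm:FF}, it suffices to show that it acts through a finite quotient.

\emph{Case 1: $\End(X_A)=\Z_p$.} Then $U=\Q_pf$ is a character $\epsilon$, and $V_p(B)\cong V_p(A)\otimes\epsilon$. Both Tate modules have determinant $\chi^g$, so $\epsilon^{2g}=1$.

\emph{Case 2: $A$ is supersingular.} By Theorem \ref{thm:C} and \eqref{eq:rigid}, inertia fixes $f$ and $\End(X_A)$. So $U$ is unramified. Also $B$ has the same slopes as $A$, so it is supersingular. After enlarging $F$, the Frobenius endomorphisms of the two reductions are multiplication by the same integer. The linearized crystalline Frobenius is then trivial on $\Dcris(\Hom(V_p(A),V_p(B)))$, hence on $\Dcris(U)$. An unramified representation with this property is trivial.

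\emph{Case 3: $A$ is an elliptic curve which is not supersingular.} On inertia, $V_p(A)$ is an extension of $\Q_p$ by $\Q_p(1)$. It is not split, since $\varphi_A$ is injective. So its equivariant endomorphisms are scalars. By Theorem \ref{thm:C}(3) and \eqref{eq:rigid}, we are in Case 1.
\end{proof}

\begin{remark}\label{rem:Frobenius}
In general the torus does not determine Frobenius. The torus of Example \ref{ex:CM} is independent of $n$ up to isomorphism, because $\theta$ preserves $\Z_{p^3}$ and permutes the three eigenlines cyclically. Let $A,A'$ come from the same $J$ and from two different imaginary quadratic fields, with CM fields $M,M'$. Suppose $V_p(A)\cong V_p(A')$ over some $F$. The Frobenius elements $\pi\in M$ and $\pi'\in M'$ of the reductions then have the same characteristic polynomial. As $M,M'$ are Galois over $\Q$, the Weil number $\pi$ lies in the totally real field $M\cap M'=J$. So $A$ is supersingular. This is impossible, because the subrepresentation $V_1$ has odd dimension.
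\end{remark}

\subsection{Uniformization by one differential}
For $\omega\in H^0(A,\Omega^1)$ and a path $\uu$, write $\int_{\uu}\omega=\langle\varphi_A(\uu),\omega\rangle\in C(1)$. Suppose that $\int\omega$ is injective on $T_p(A)$, with image $\Lambda_\omega$. If $z\in C(1)$ is fixed by $G_F$ modulo $\Lambda_\omega$, then $\sigma\mapsto(\sigma-1)z$ is a cocycle with values in $\Lambda_\omega\cong T_p(A)$. By \eqref{eq:Tate}, this defines an isomorphism
\begin{equation}\label{eq:H1}
\bigl(C(1)/\Lambda_\omega\bigr)^{G_F}\cong H^1(G_F,T_p(A)).
\end{equation}
An element of $C(1)/\Lambda_\omega$ is \emph{crystalline} if, for some $F$, it is fixed by $G_F$ and its class maps into $H^1_f(G_F,V_p(A))$. For good reduction this is the notion used in \cite{IMZ}.

\begin{lemma}\label{lem:oneform}
If $\int\omega$ is injective on $T_p(A)$, then Theorem \ref{thm:D}(2)(a) holds for $\omega$.
\end{lemma}

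\begin{proof}
We follow the method of \cite{IMZ}. A periodic path is torsion, so its integral vanishes. Conversely, suppose that $\int_{\uu}\omega=0$ and $u_0\in A(F)$. For $\sigma\in G_F$, the element $\sigma\uu-\uu\in T_p(A)$ has integral $0$, so it vanishes. Thus all the $u_n$ lie in $A(F)$, and they are infinitely $p$-divisible there. The group $A(F)$ is the product of a finite group and a finite free $\Z_p$-module. So the $u_n$ lie in a finite group of order prime to $p$, and $\uu$ is periodic.

By \eqref{eq:path}, the isomorphism \eqref{eq:H1} turns integration of $\omega$ into the Kummer map. By \cite[Example 3.11]{BK}, the Kummer map identifies $A^{(p)}(F)$ with the preimage of $H^1_f(G_F,V_p(A))$ in $H^1(G_F,T_p(A))$. Taking the union over $F$ finishes the proof.
\end{proof}

From now on $\varphi_A$ is injective. We regard $V=V_p(A)$ as a subset of $\ft=\Lie(A)\otimes C(1)$ and put
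\[
Z=\{a\in C:aV\subset V\}.
\]
This is a finite extension of $\Q_p$. Since $V\otimes_ZC\to\ft$ is onto, $[Z:\Q_p]\le2$.

\begin{lemma}\label{lem:general}
For $\omega$ in an open dense subset of $H^0(A,\Omega^1)$, the integral of $\omega$ is injective on $T_p(A)$, and every $a\in C$ with $a\Lambda_\omega\subset\Lambda_\omega$ lies in $Z$.
\end{lemma}

\begin{proof}
Trivialize $\Z_p(1)$, so that $H^0(A,\Omega^1)$ is a $\Qpbar$-structure on $\ft^\vee$. Call $\ell\in\ft^\vee$ \emph{bad} if one of the following holds:
\begin{enumerate}
\item[(i)] $\ell(v)=0$ for some nonzero $v\in V$;
\item[(ii)] $\ell|_V$ and $\ell|_V\circ e$ are linearly dependent over $C$ for some $e\in\End_{\Q_p}(V)\smallsetminus Z$.
\end{enumerate}
These conditions depend only on the classes of $v$ and $e$ in the projective spaces of $V$ and $\End(V)/Z$ over $\Q_p$. Those spaces are compact, so the bad set is closed.

For fixed $v$ or $e$, the condition defines a proper algebraic subset of $\ft^\vee$. This is clear for (i). If (ii) held for every $\ell$, then every vector of $\ft^\vee\subset V_C^\vee$ would be an eigenvector of the transpose of $e$. The eigenvalue would be a constant $a$, giving $ev=av$ for all $v\in V$ and so $e\in Z$.

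Fix a basis of $\ft$. All these algebraic subsets are defined over the field $P$ generated over $\Q_p$ by the coordinates of a basis of $V$. Since $\C_p$ has infinite transcendence degree over $\Q_p$, there is an $\ell$ whose coordinates are algebraically independent over $P$. Its translates by $\Qpbar^{\,g}$ are dense, and none of them is bad. So the forms that are not bad make up an open dense subset of $\ft^\vee$, and this subset meets $H^0(A,\Omega^1)$ in an open dense set.

Let $\omega$ lie in that set. Its integral is injective on $V$. If $a\Lambda_\omega\subset\Lambda_\omega$, then $\omega\circ e=a\omega$ on $V$ for some $e\in\End(V)$. Hence $e\in Z$ and $a=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
Take $\omega$ as in Lemma \ref{lem:general}. Part (a) is Lemma \ref{lem:oneform}.

For (b), assume $Z\subset F$. Multiplication by $c$ gives a $\Z_p$-linear isomorphism $f\colon T_p(A)\to T_p(B)$. Both $\Lambda_\omega$ and $c\Lambda_\omega$ are stable under $G_F$, so $\epsilon(\sigma)=\sigma(c)/c$ preserves $\Lambda_\omega$. Thus $\epsilon$ is a character $G_F\to Z^\times$. The subspace $fZ\subset\Hom(V_p(A),V_p(B))$ is a subrepresentation isomorphic to $Z(\epsilon)$, and $V_p(B)\cong V_p(A)\otimes_Z\epsilon$. Comparing determinants shows that $N_{Z/\Q_p}\circ\epsilon$ has finite order. We enlarge $F$ so that it is trivial.

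We claim that $\epsilon$ has finite order. This is clear if $Z=\Q_p$, so suppose $[Z:\Q_p]=2$. Then $Z(\epsilon)\otimes_{\Q_p}C=C(\epsilon)\oplus C(\epsilon^{-1})$. Both summands are trivial semilinear representations, since $\epsilon(\sigma)=\sigma(c)/c$. So $f$ lies in the part of weight $0$, and it is an isomorphism $X_A\to X_B$.

Moreover $A$ is supersingular. Indeed $V\otimes_ZC=\ft$, so $\End_\cC(V)=\End_Z(V)$. This algebra is semisimple, so $X_A$ is rigid. By \eqref{eq:rigid}, inertia acts through its commutant $Z$. Hence, on inertia, $V$ is a sum of $g$ copies of a two-dimensional representation with weights $0,1$ and an action of the quadratic field $Z$. The isocrystal of this representation is isoclinic, because $Z$ cannot act on an isocrystal of rank one. So its slope is $-1/2$. Theorem \ref{thm:D}(1) now shows that $f$ is fixed by an open subgroup of $G_F$, which proves the claim.

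By the claim and \eqref{eq:Tate}, $c\in\Qpbar$. So multiplication by $c$ is an isomorphism $C(1)/\Lambda_\omega\to C(1)/\Lambda_\eta$ which commutes with an open subgroup of $G_F$ and is compatible with \eqref{eq:H1}. It therefore matches the crystalline elements. By Lemma \ref{lem:oneform}, applied to $\omega$ and to $\eta$, these are the images of $A^{(p)}(\Qpbar)$ and $B^{(p)}(\Qpbar)$.
\end{proof}

\begin{thebibliography}{HMW}

\bibitem[Be]{Be} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002).

\bibitem[BK]{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[CI]{CI} R. Coleman and A. Iovita, \emph{The Frobenius and monodromy operators for curves and abelian varieties}, Duke Math. J. \textbf{97} (1999).

\bibitem[FW]{FW} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994).

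\bibitem[Fa]{Fa} L. Fargues, \emph{Groupes analytiques rigides $p$-divisibles}, Math. Ann. \textbf{374} (2019).

\bibitem[Fo1]{Fo1} J.-M. Fontaine, \emph{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. \textbf{65} (1982).

\bibitem[Fo2]{Fo2} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque \textbf{223} (1994).

\bibitem[Fo3]{Fo3} J.-M. Fontaine, \emph{Presque $\C_p$-repr\'esentations}, Doc. Math., Extra Volume Kato (2003).

\bibitem[Ho]{Ho} S. Howe, \emph{Transcendence of the Hodge--Tate filtration}, arXiv:1610.05242.

\bibitem[HMW]{HMW} S. Howe, J. S. Morrow and P. Wear, \emph{The conjugate uniformization via $1$-motives}, arXiv:2208.10551.

\bibitem[IMZ]{IMZ} A. Iovita, J. S. Morrow and A. Zaharescu, \emph{On $p$-adic uniformization of abelian varieties with good reduction}, with an appendix by Y. H. J. Lam and A. Petrov, Compos. Math. \textbf{158} (2022); arXiv:2107.09165.

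\bibitem[Ka]{Ka} N. Katz, \emph{Serre--Tate local moduli}, Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981.

\bibitem[Ki]{Ki} M. Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006.

\bibitem[ND]{ND} K.-H. Nguyen-Dang, \emph{On $p$-adic uniformization of abelian varieties}, Ph.D. thesis, Universit\`a di Padova, 2024.

\bibitem[NSZ]{NSZ} K.-H. Nguyen-Dang, X. Shen and H. Zhao, \emph{Rigid analytic $1$-motives and conjugate uniformization of abeloid varieties}, arXiv:2608.25424.

\bibitem[Oo]{Oo} F. Oort, \emph{Foliations in moduli spaces of abelian varieties}, J. Amer. Math. Soc. \textbf{17} (2004).

\bibitem[SW]{SW} P. Scholze and J. Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013).

\bibitem[Sen]{Sen} S. Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. \textbf{97} (1973).

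\bibitem[Ta1]{Ta1} J. Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem[Ta2]{Ta2} J. Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T. Honda)}, S\'eminaire Bourbaki, Exp. 352 (1968).

\bibitem[Vo]{Vo} M. Volkov, \emph{A class of $p$-adic Galois representations arising from abelian varieties over $\Q_p$}, arXiv:math/0305314.

\end{thebibliography}

\end{document}
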